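\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Proof}{\par\smallskip\noindent\underline{Proof}\ }

\title{A SHORT PROOF OF FERENCZI'S THEOREM ON HEREDITARILY
INDECOMPOSABLE BANACH SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferenczi proved that an operator from a subspace of a complex hereditarily
indecomposable space into that space differs from a multiple of the inclusion
by a strictly singular operator. We obtain the multiple as an approximate
eigenvalue of the operator on the intersection of the ultrapowers of all
subspaces.
\end{abstract}

\section{Introduction}

Operators are bounded and linear, and the word {\em subspace} is reserved for
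closed subspaces of infinite dimension. An operator $A$ is {\em bounded below}
on $Z$ if there is $c>0$ with $\norm{Az}\geq c\norm{z}$ for all $z\in Z$. It is
{\em strictly singular} if it is bounded below on no subspace. We fix an
infinite dimensional complex Banach space $X$ which is {\em hereditarily
indecomposable} (H.I.), that is, which contains no topological direct sum of two
subspaces. Our aim is the following result of Ferenczi \cite{F}.

\paragraph{Theorem}
{\em Let $Y$ be a subspace of $X$, let $I:Y\to X$ be the inclusion, and let
$T:Y\to X$ be an operator. Then $T-\la I$ is strictly singular for some
$\la\in\mathbb{C}$.}

\medskip

The case $Y=X$ is due to Gowers and Maurey \cite{GM}, who find $\la$ in the
spectrum of $T$. For general $Y$ the operator does not map its domain into
itself, so this argument is not available. Ferenczi orders block subspaces by a
filter, identifies operators which agree asymptotically along it, and defines a
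product on the classes. He then shows that they form a complete normed field, to
which the Gelfand--Mazur theorem applies. De Rancourt \cite{R} has since
simplified other parts of the theory by Fredholm methods. For $T:Y\to X$ he
proves that there is at most one possible $\la$, but he does not reprove its
existence.

We keep Ferenczi's idea that the subspaces of $X$ behave like a filter, and apply
it to vectors instead of operators. This gives one Banach space $E\neq\{0\}$ on
which every $T:Y\to X$ acts, whatever $Y$ is. There is then no algebra to
construct, and we need neither block bases nor Fredholm theory. Apart from the
Hahn--Banach theorem and the definition of an ultrapower \cite{H}, we use only
that an operator on a nonzero complex Banach space has nonempty compact spectrum.
Studying approximate eigenvalues through bounded families modulo null families is
a classical device, see \cite{B}; we know of no earlier use of the space $E$.

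\section{Lemmas}

Both lemmas are standard, and we prove them for completeness. The first goes back
to Kato \cite{K} (see also \cite[2.c.4]{LT}), the second to Weis \cite{W}.

\paragraph{Lemma 1}
{\em If $S$ is strictly singular on a subspace $Z$ and $\e>0$, then $S$ has norm
at most $\e$ on some subspace of $Z$.}

\Proof
Choose inductively unit vectors $z_n\in Z\cap\bigcap_{k<n}\ker f_k$ with
$\norm{Sz_n}\leq 4^{-n}\e$, and norm one functionals $f_n$ with $f_n(z_n)=1$
($n\geq1$). Applying $f_n$ to a finite sum $z=\sum a_kz_k$ gives
$|a_n|\leq\norm{z}+\sum_{k<n}|a_k|$, whence $|a_n|\leq 2^{n-1}\norm{z}$. So the
$z_n$ are linearly independent and $\norm{Sz}\leq\e\norm{z}$. Take their closed
span.

\paragraph{Lemma 2}
{\em For every subspace $Z$ of $X$, the quotient map $q_Z:X\to X/Z$ is strictly
singular.}

\Proof
If $q_Z$ were bounded below by $c>0$ on a subspace $V$, we would have
$\norm{v+z}\geq c\norm{v}$ for $v\in V$, $z\in Z$, and $V+Z$ would be a
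topological direct sum.

\section{An ultrafilter on the unit sphere}

Let $\Sigma$ be the unit sphere of $X$. Given subspaces $Z_1,\dots,Z_n$ and
$\e>0$, Lemma~2 and $n$ successive applications of Lemma~1 give a subspace on
which $q_{Z_1},\dots,q_{Z_n}$ all have norm at most $\e$. A unit vector of this
subspace is within $\e$ of each $Z_i$. Thus the sets
$\{s\in\Sigma:\dist(s,Z)\leq\e\}$, for $Z$ a subspace and $\e>0$, have the finite
intersection property. Let $\U$ be an ultrafilter on $\Sigma$ containing them
all, so that
\begin{equation}\label{near}
\lim_{\U}\dist(s,Z)=0\quad\mbox{for every subspace $Z$ of $X$.}
\end{equation}

For a Banach space $W$, the ultrapower $\wt W$ is the Banach space of bounded
families $(w_s)_{s\in\Sigma}$ in $W$, normed by $\lim_{\U}\norm{w_s}$, modulo the
families of norm zero. An operator $A$ induces an operator $\wt A$ between the
ultrapowers, acting coordinatewise. If $Z$ is a subspace of $X$, we regard
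$\wt Z$ as the set of classes in $\wt X$ having a representative with values in
$Z$. Then
\begin{equation}\label{ker}
\wt Z=\ker\wt{q_Z}.
\end{equation}
Indeed, one inclusion is obvious, and if $\lim_{\U}\dist(x_s,Z)=0$ we may replace
each $x_s$ by some $z_s\in Z$ with $\norm{x_s-z_s}\leq2\dist(x_s,Z)$.

\paragraph{Definition}
{\em Let $E=\bigcap_Z\wt Z$, where $Z$ runs over all subspaces of $X$.}

\medskip

By (\ref{ker}), $E$ is closed in $\wt X$. By (\ref{near}) and (\ref{ker}), it
contains the class of the family $(s)_{s\in\Sigma}$, which has norm one. So $E$
is a nonzero complex Banach space.

\section{A map from $\mathcal{L}(Y,X)$ to $\mathcal{L}(E)$}

Let $Y$ be a subspace of $X$. As $E\subset\wt Y$, the operator $\wt A$ is defined
on $E$ whenever $A$ is defined on $Y$. The next statement plays the role of
\cite[Proposition~1]{F}.

\paragraph{Proposition 1}
{\em Let $A$ be an operator from $Y$ to any Banach space.

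(a) If $A$ is strictly singular, then $\wt A$ vanishes on $E$.

(b) If $A$ is not strictly singular, then $\wt A$ is bounded below on $E$.}

\Proof
An estimate $\norm{Az}\leq\e\norm{z}$ or $\norm{Az}\geq c\norm{z}$ on a subspace
$Z$ of $Y$ passes to $\wt A$ on $\wt Z$, and $\wt Z$ contains $E$. In case (a),
Lemma~1 supplies the first estimate for every $\e>0$. In case (b), the second
holds for some $c>0$ by definition.

\paragraph{Proposition 2}
{\em For every operator $T:Y\to X$, we have $\wt T(E)\subset E$.}

\Proof
Let $Z$ be a subspace of $X$. The operator $q_ZT$ is strictly singular: if it
were bounded below on a subspace $V$, then $T(V)$ would be a subspace on which
$q_Z$ is bounded below, against Lemma~2. By Proposition~1(a),
$\wt{q_Z}\wt T$ vanishes on $E$, so $\wt T(E)\subset\wt Z$ by (\ref{ker}). This
holds for every $Z$.

\section{Conclusion}

Let $T:Y\to X$ be an operator. By Proposition~2, $\wt T$ restricts to an operator
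$T_E:E\to E$. Let $\la$ be a boundary point of the spectrum of $T_E$. Then
$T_E-\la$ is not bounded below. To recall why, take $\mu_n\to\la$ outside the
spectrum. Since $\norm{(T_E-\mu_n)^{-1}}\geq|\la-\mu_n|^{-1}$, there are unit
vectors $e_n\in E$ with $(T_E-\mu_n)e_n\to0$, and hence $(T_E-\la)e_n\to0$.

Now $T_E-\la$ is the restriction to $E$ of $\wt A$, where $A=T-\la I$. By
Proposition~1(b), $T-\la I$ is strictly singular, and the theorem is proved.

\begin{thebibliography}{GM}

\bibitem[B]{B} S.~K. Berberian, {\em Approximate proper vectors}, Proc. Amer.
Math. Soc. 13 (1962), 111--114.

\bibitem[F]{F} V. Ferenczi, {\em Operators on subspaces of hereditarily
indecomposable Banach spaces}, Bull. London Math. Soc. 29 (1997), 338--344.
Numbering as in arXiv:math/9502207.

\bibitem[GM]{GM} W.~T. Gowers and B. Maurey, {\em The unconditional basic
sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

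\bibitem[H]{H} S. Heinrich, {\em Ultraproducts in Banach space theory}, J. Reine
Angew. Math. 313 (1980), 72--104.

\bibitem[K]{K} T. Kato, {\em Perturbation theory for nullity, deficiency and
other quantities of linear operators}, J. Analyse Math. 6 (1958), 261--322.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, {\em Classical Banach
Spaces I}, Springer, 1977.

\bibitem[R]{R} N. de Rancourt, {\em Spectral-free methods in the theory of
hereditarily indecomposable Banach spaces}, Bull. Belg. Math. Soc. Simon Stevin
27 (2020), 775--787.

\bibitem[W]{W} L. Weis, {\em Perturbation classes of semi-Fredholm operators},
Math. Z. 178 (1981), 429--442.

\end{thebibliography}

\end{document}
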